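\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\rs}{{\upharpoonright}}

\title[Scattered Tree-Automatic Linear Orderings]{Rigidity and Isomorphism of Scattered Tree-Automatic Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study scattered linear orderings presented by finite tree automata. Kuske proved that the rigidity problem for these orderings is $\Pi^0_2$-hard and that their isomorphism problem is $\Pi^0_1$-hard, leaving the exact complexities open. We show that both problems are Turing equivalent to $\emptyset^{(\omega^\omega)}$, and that isomorphism is just as hard when the orderings are rigid.

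We also determine the complexity of both problems for orderings of rank below $\lambda$, for each limit ordinal $\lambda$ with $\omega^2\le\lambda\le\omega^\omega$. Finally, we show that the unique isomorphism between two tree-automatic copies of a rigid scattered ordering can compute any prescribed jump below $\emptyset^{(\omega^\omega)}$. The proofs use successor and predecessor to treat an ordering as a colored arrangement of its blocks.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to measure how difficult it is to classify scattered linear orderings that are described by finite automata. A linear ordering is \emph{scattered} if it contains no copy of $\eta$, the order type of the rationals. It is \emph{rigid} if its only automorphism is the identity. It is \emph{tree-automatic} if its universe is a regular set of finite labeled binary trees and its order relation is recognized by a tree automaton reading two superimposed trees. The two automata form a \emph{presentation} of the ordering. Using words in place of trees gives the word-automatic orderings.

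The systematic study of automatic structures began with Khoussainov and Nerode \cite{KN95}. These structures have decidable first-order theories, so one may hope to decide isomorphism between them as well. Khoussainov, Rubin, and Stephan \cite{KRS05} did so for word-automatic ordinals. On the other hand, Kuske, Liu, and Lohrey \cite{KLL13} proved that isomorphism of word-automatic linear orderings is $\Sigma^1_1$-complete. Their proof depends on shuffle sums, which are not scattered.

Scattered orderings cannot reach that level, because their Hausdorff ranks are bounded. Huschenbett \cite{Hus13}, and independently Jain, Khoussainov, Schlicht, and Stephan \cite{JKSS16}, showed that every tree-automatic ordering has rank below $\omega^\omega$. This places the following two problems in the hyperarithmetic hierarchy:
\begin{itemize}
\item $\Rig$, the set of tree-automatic presentations of rigid scattered linear orderings;
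\item $\Iso$, the set of pairs of tree-automatic presentations of isomorphic scattered linear orderings.
\end{itemize}
Kuske \cite{Kus14} proved that $\Rig$ is $\Pi^0_2$-hard and that $\Iso$ is $\Pi^0_1$-hard. He left open where they lie between these bounds and level $\omega^\omega$. For well-founded tree-automatic trees, Huschenbett, Kartzow, Liu, and Lohrey \cite{HKLL13} showed that isomorphism does reach level $\omega^\omega$. The children of a node are unordered there, and the result does not transfer to scattered orderings.

We close both gaps. Using Cantor normal forms as ordinal notations, let
\[
H_0=\emptyset,\qquad H_{\beta+1}=H_\beta',\qquad H_\lambda=\{\langle\beta,e\rangle:\beta<\lambda,\ e\in H_\beta\}
\]
for $\beta<\omega^\omega$ and limit $\lambda\le\omega^\omega$. Thus $H_\beta$ is the iterated Turing jump $\emptyset^{(\beta)}$.

\begin{theorem}\label{thm:main}
The problems $\Rig$ and $\Iso$ are both Turing equivalent to $H_{\omega^\omega}$. Moreover, $H_{\omega^\omega}$ is many-one reducible to each of them, and the reduction to $\Iso$ can be chosen to produce only rigid scattered orderings.
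\end{theorem}

The correspondence between rank and complexity also holds at lower limit levels.

\begin{theorem}\label{thm:levels}
Let $\lambda$ be a limit ordinal with $\omega^2\le\lambda\le\omega^\omega$.
\begin{enumerate}
\item An algorithm with oracle $H_\lambda$ decides $\Rig$ and $\Iso$ on all presentations of orderings of rank below $\lambda$.
\item $H_\lambda$ is many-one reducible to $\Rig$ and to $\Iso$ by reductions that produce only scattered orderings of rank below $\lambda$. For $\Iso$, these orderings are also rigid.
\end{enumerate}
\end{theorem}

The difficulty is already present in single orderings, and it is reflected in the isomorphisms themselves.

\begin{theorem}\label{thm:single}
For every $\beta<\omega^\omega$, the following hold.
\begin{enumerate}
\item There is a rigid scattered ordering $L$ such that $H_\beta$ is many-one reducible to the set of tree-automatic presentations of $L$.
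\item There is a rigid scattered ordering with two tree-automatic copies whose unique isomorphism computes $H_\beta$.
\end{enumerate}
Conversely, every isomorphism between rigid scattered tree-automatic orderings is computable from $H_\beta$ for some $\beta<\omega^\omega$.
\end{theorem}

Our use of blocks as colors in Section 2 echoes the work of Calvert, Cenzer, Gonzalez, Harizanov, and Ng \cite{CCGHN} on $sp$-homogeneous orderings. They add the successor and predecessor functions $s$ and $p$ to an ordering. Each point then generates its block, and the ordering can be analyzed as an arrangement of blocks in which the block types act as colors (see also \cite{Gon26}). Their basic examples arrange the blocks densely, so that there is great freedom in extending a finite map. We consider blocks at every level of the iterated block quotient of a scattered ordering. There the arrangement is discrete, and a map commuting with $s$ and $p$ is determined by one value. The only freedom is thus a translation along a copy of $\zeta$, the order type of the integers.

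The main construction controls this translation. We impose one congruence on it for every power of $2$, and we hide the residues in isomorphism questions of lower complexity. The congruences never have two solutions, which gives rigidity. Asking whether they have a solution in $\Z$ takes us one jump higher. A tree automaton can handle this recursion along any ordinal below $\omega^\omega$.

Several ingredients have earlier sources. The bottom level of our construction follows Kuske's use of counter machines and max-plus automata, which builds on Krob \cite{Krob94}; see also \cite{ABK11}. The last step, from isomorphism to rigidity, is also from \cite{Kus14}. The upper bound is the expected extension of the argument for finite ranks in \cite{KLL13}. The relation between iterated $\Z$-shifts and isomorphism of scattered orderings is developed in the Borel setting by Clemens and Coskey \cite{CC22}. The new part is the transfinite construction of rigid pairs.

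The rest of the paper has five sections. In Section 2, we use blocks to code ordered trees into linear orderings. In Section 3, we prove the upper bounds. Section 4 constructs rigid pairs for computably enumerable sets, and Section 5 lifts them through the hyperarithmetic hierarchy. In Section 6, we deduce the three theorems above.

\section{Coding Ordered Trees by Blocks}

In this section, we reduce the construction of linear orderings to the construction of trees with ordered siblings. We keep track of individual isomorphisms, since rigidity has to be preserved.

All orderings are countable. We write $K\cdot I$ for the result of replacing each point of $I$ by a copy of $K$. Let $s(x)$ and $p(x)$ be the successor and predecessor of $x$, with value $x$ when these do not exist. The \emph{block} of $x$ is its closure under $s$ and $p$, and $Bk(L)$ is the ordering of the blocks of $L$.

The block quotient is iterated as follows. Let $\sim_0$ be equality. Let $x\sim_{\alpha+1}y$ if only finitely many $\sim_\alpha$-classes lie between $x$ and $y$, and take unions at limits. We write $[x]_\alpha$ for the class of $x$ and $Bk^\alpha(L)$ for the ordering of the classes. The \emph{rank} of $L$ is the least $\alpha$ such that $\sim_\alpha$ and $\sim_{\alpha+1}$ agree.

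We use the following standard facts; see \cite[Chapter 5]{Ros82}. An ordering of rank at most $\alpha$ is scattered if and only if it has at most one $\sim_\alpha$-class. On a convex subset of $L$, the relation $\sim_\alpha$ is the restriction of the one on $L$. If $I$ is scattered of rank at most $\rho$, and each $L_i$ is scattered of rank at most $\alpha$, then $\sum_{i\in I}L_i$ is scattered of rank at most $\alpha+\rho$. An ordinal at most $\omega^n$ has rank at most $n$.

We begin by representing two colors as block sizes. For $j=1,2$, let
\[
P_j=\omega^*\cdot\omega+j=(\omega^*+\omega^*+\cdots)+j.
\]
This ordering has rank $3$. It is rigid, because its blocks are well-ordered and each block is rigid. Given an ordering $I$ with a coloring $c:I\to\{1,2\}$, let $\widehat I=\sum_{i\in I}P_{c(i)}$.

\begin{lemma}\label{lem:colors}
Each color-preserving isomorphism $I\to J$ induces an isomorphism $\widehat I\to\widehat J$. Every isomorphism $\widehat I\to\widehat J$ arises in this way from exactly one such map.
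\end{lemma}

\begin{proof}
The first assertion is clear. No $P_j$ has a least element, so no block of $\widehat I$ meets two summands. Hence the finite blocks of $\widehat I$, colored by their sizes, form a copy of $I$. The summand containing a point $x$ is the one that ends with the least finite block meeting $[x,\infty)$.

An isomorphism $\widehat I\to\widehat J$ commutes with $s$ and $p$, so it takes blocks to blocks of the same size. It therefore induces a color-preserving isomorphism $I\to J$ and takes each summand onto the corresponding summand. Since the summands are rigid, this determines the map.
\end{proof}

\begin{definition}
An \emph{ordered tree} is a rooted tree with no infinite branch, together with a linear ordering of the children of each node. Isomorphisms must preserve these \emph{sibling orderings}. Suppose that the children of the root of $T$ form the ordering $I$, and that $T_i$ is the subtree at $i\in I$. The \emph{bracket word} $w(T)$ consists of a point of color $1$, followed by $\sum_{i\in I}w(T_i)$, followed by a point of color $2$. We let $L(T)=\widehat{w(T)}$, so that
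\[
L(T)=P_1+\sum_{i\in I}L(T_i)+P_2.
\]
\end{definition}

Every node thus contributes an opening and a closing bracket. A bracket word is usually infinite, so we must check that its brackets can be matched in only one way.

\begin{proposition}\label{prop:trees}
Let $T$ and $T'$ be ordered trees.
\begin{enumerate}
\item The natural map from isomorphisms $T\to T'$ to isomorphisms $L(T)\to L(T')$ is a bijection. In particular, $T$ is rigid if and only if $L(T)$ is rigid.
\item If all sibling orderings of $T$ are scattered, then $L(T)$ is scattered. If, in addition, $I$ has rank at most $\rho$ and each $L(T_i)$ has rank at most $\alpha$, where $\alpha\ge3$, then $L(T)$ has rank at most $\alpha+\rho+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) follows by induction from the facts about sums listed above. For (1), by Lemma \ref{lem:colors}, it suffices to show that a color-preserving isomorphism $w(T)\to w(T')$ comes from a unique isomorphism of the trees.

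Identify the two bracket words along the given map. Each tree provides a family of closed intervals, one for each node, running from its opening bracket to its closing bracket. Call these families $\mathcal F$ and $\mathcal F'$. In either family, every point of color $1$ is the left end of exactly one member, and every point of color $2$ is the right end of exactly one member. Two distinct members of a family are disjoint or nested, and they have no common endpoint. Neither family has an infinite strictly descending chain.

Suppose that $\mathcal F\ne\mathcal F'$. After possibly exchanging the families, we have $J_0\in\mathcal F$ and $J_1\in\mathcal F'$ with the same left end and with $J_1\subsetneq J_0$. Let $J_2\in\mathcal F$ have the same right end as $J_1$. This point is interior to $J_0$, so $J_2$ is nested inside $J_0$ and begins later. Thus $J_2\subsetneq J_1$. Let $J_3\in\mathcal F'$ have the same left end as $J_2$. This point is interior to $J_1$, so $J_3$ is nested inside $J_1$ and ends earlier. Thus $J_3\subsetneq J_2$.

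The pair $J_2,J_3$ has the properties that we assumed of $J_0,J_1$. Repeating the argument gives an infinite descending chain in $\mathcal F$, which is impossible. Hence $\mathcal F=\mathcal F'$. Inclusion of intervals recovers the ancestor relation, and their relative position recovers the sibling orderings.
\end{proof}

We will describe automata by formulas. A \emph{code} is a tuple of finite subsets of $\{0,1,2,3\}^*$. A relation on codes of fixed length is \emph{definable} if it is defined in the weak monadic second-order logic of $\{0,1,2,3\}^*$ with its four successor functions. This logic quantifies over words and over finite sets of words. A family is \emph{uniformly definable} from a parameter if fixed formulas define it with that parameter as an additional argument.

\begin{theorem}[\cite{Don70,TW68}]\label{thm:WS2S}
From formulas defining the universe and the relations of a structure whose elements are codes, one can compute a tree-automatic presentation of that structure.
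\end{theorem}

The cited theorem concerns two successor functions, and our version follows by writing each letter as two bits. A code is represented by the tree of prefixes of its words, labeled by membership in its sets. This translation is computable in both directions.

The prefix order, the lexicographic order, and every regular set of words are definable. Suppose that some integers are written, with their signs and binary digits, along the \emph{same} chain $w0^*$. Then any relation between them that a finite automaton recognizes is definable, uniformly in $w$. This includes order and addition. We freely add finitely many tags to codes and pad them with empty sets.

Call an ordered tree \emph{definable} if its nodes are codes and its set of nodes, ancestor relation, and sibling order are definable.

\begin{lemma}\label{lem:automatic}
From the formulas defining an ordered tree $T$, one can compute a tree-automatic presentation of $L(T)$. In this presentation, one can compute from each point the node that contributed it, and from each node a point that it contributes.
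\end{lemma}

\begin{proof}
The points are triples $(v,j,z)$, where $v$ is a node, $j\in\{1,2\}$, and $z\in P_j$. Each $P_j$ has a definable copy on tagged pairs of natural numbers. Two points with the same $(v,j)$ are compared in $P_j$, and the opening bracket of $v$ precedes its closing bracket. If $v$ is a proper ancestor of $v'$, then both brackets of $v'$ lie between those of $v$. If $v$ and $v'$ are incomparable, then their brackets are ordered like the two siblings at which the paths to $v$ and $v'$ separate. These conditions are first-order in the given relations, so Theorem \ref{thm:WS2S} applies.
\end{proof}

\section{Classifying Scattered Orderings by Iterated Blocks}

We now prove the upper bounds. Apart from computability, the only property of tree-automatic orderings that we need is the following.

\begin{theorem}[\cite{Hus13,JKSS16}]\label{thm:rank}
Every tree-automatic linear ordering has rank below $\omega^\omega$.
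\end{theorem}

Fix orderings $L$ and $L'$. For $x\in L$ and $x'\in L'$, let $I_\alpha(x,x')$ say that some isomorphism $[x]_\alpha\to[x']_\alpha$ takes $x$ to $x'$. The relation $I_0$ always holds. For a nonzero integer $n$, the \emph{$n$th neighbor} of $[x]_\alpha$ is the class exactly $n$ steps from it in $Bk^\alpha(L)$, if there is one.

\begin{lemma}\label{lem:recursion}
\begin{enumerate}
\item $I_{\alpha+1}(x,x')$ holds if and only if $I_\alpha(x,x')$ holds and, for every $n\ne0$, either neither of $[x]_\alpha$ and $[x']_\alpha$ has an $n$th neighbor, or both do and these neighbors contain points $z,z'$ with $I_\alpha(z,z')$.
\item For limit $\lambda$, $I_\lambda(x,x')$ holds if and only if $I_\alpha(x,x')$ holds for every $\alpha<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isomorphism between convex subsets preserves every $\sim_\alpha$. The $\sim_\alpha$-classes inside $[x]_{\alpha+1}$ form the block generated by $[x]_\alpha$ in $Bk^\alpha(L)$. An isomorphism taking $x$ to $x'$ induces a map on these classes that commutes with $s$ and $p$. It therefore matches $n$th neighbors. Conversely, isomorphisms between corresponding classes can be combined into one. This proves (1).

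The forward direction of (2) follows by restriction. For the converse, choose a witness $f_\alpha$ to $I_{\alpha+1}(x,x')$ for each $\alpha<\lambda$. It maps $[x]_{\alpha+1}\setminus[x]_\alpha$ onto $[x']_{\alpha+1}\setminus[x']_\alpha$ and preserves the side on which a point lies. These difference sets partition $[x]_\lambda\setminus\{x\}$. On each side of $x$, they move away from $x$ as $\alpha$ increases, and the same holds in $L'$. Hence the restrictions of the $f_\alpha$, together with $x\mapsto x'$, form an isomorphism.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\lambda\le\omega^\omega$ be a limit ordinal. Given indices for computable orderings $L,L'$ of rank below $\lambda$, the oracle $H_\lambda$ decides whether they are scattered. If they are, it also decides whether $L\cong L'$ and whether $L$ is rigid. If they are scattered, rigid, and isomorphic, then their isomorphism is computable from $H_\beta$ for some $\beta<\lambda$.
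\end{proposition}

\begin{proof}
By Lemma \ref{lem:recursion}, fixed arithmetical formulas define $\sim_\alpha$ and $I_\alpha$ from the join of the relations at the earlier levels. Let the natural number $c\ge1$ bound the number of jumps needed to evaluate these formulas. By effective transfinite recursion, the relations at level $\alpha$ are uniformly computable from $H_{c\cdot(\alpha+1)}$. Indeed, $c\cdot(\delta+1)\le c\cdot\alpha$ for $\delta<\alpha$, so $H_{c\cdot\alpha}$ computes the earlier join.

Since $c\cdot\lambda=\lambda$, the oracle $H_\lambda$ uniformly answers arithmetical questions about the relations at any level $\alpha<\lambda$. Search for an $\alpha<\lambda$ such that $\sim_\alpha$ and $\sim_{\alpha+1}$ agree in both orderings. Each ordering is scattered exactly when it has at most one $\sim_\alpha$-class.

Suppose that both are scattered. The case of an empty ordering is trivial. Otherwise, $I_\alpha(x,x')$ says that some isomorphism $L\to L'$ takes $x$ to $x'$. Thus $L\cong L'$ exactly when $I_\alpha$ is nonempty. Taking $L'=L$, we see that $L$ is rigid exactly when $I_\alpha$ is equality. Finally, for rigid isomorphic orderings, $I_\alpha$ is the graph of the isomorphism.
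\end{proof}

\section{Rigid Pairs for Computably Enumerable Sets}

Our goal here is the bottom level of the lower bound. It rests on the fact that, for ordinals, $\omega^n+\theta=\theta$ if and only if $\theta\ge\omega^{n+1}$. This absorption will detect an error in a proposed computation.

In this section, a \emph{parameter} is a tuple $x=(X_1,X_2,X_3)$ of finite subsets of $\{0,1\}^*$.

\begin{proposition}\label{prop:base}
Let $W$ be a c.e.\ set of parameters. There are ordered trees $B^0_x$ and $B^1_x$ of height at most $2$, uniformly definable from $x$, such that
\begin{enumerate}
\item all their sibling orderings are well-orderings of type below $\omega^\omega$, so both trees are rigid;
\item $B^0_x\cong B^1_x$ if and only if $x\notin W$.
\end{enumerate}
The defining formulas can be computed from an index for $W$.
\end{proposition}

\begin{proof}
We first turn $x$ into a word. Let $D$ consist of the empty word and all prefixes of members of $X_1\cup X_2\cup X_3$. List $D$ lexicographically, with each word preceding its extensions. For each $v\in D$, write one letter recording which of
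\[
v0\in D,\qquad v1\in D,\qquad v\in X_1,\qquad v\in X_2,\qquad v\in X_3
\]
are true. The resulting nonempty word $\langle x\rangle$ is the preorder listing of a labeled binary tree, so it determines $x$.

A \emph{counter automaton} is a nondeterministic finite automaton with finitely many counters, all initially zero. Each transition reads one letter or nothing, and it performs at most one operation. The operations are to increment a counter, to decrement a positive counter, and to verify that a counter is zero. By Minsky's theorem that counter machines can simulate Turing machines \cite{Min67}, we can effectively find a counter automaton accepting $\{\langle x\rangle:x\in W\}$. It reads the letters as the digits of a number, guesses when the input has ended, and then runs a counter machine on that number. We may assume that every transition out of the initial state reads a letter.

A \emph{candidate} for $x$ is a sequence $y$ of transitions that leads from the initial state to an accepting state and reads $\langle x\rangle$. We impose no condition on the counters. Cut $y$ immediately before each transition that reads a letter. This gives one nonempty sequence $y_v$ for each $v\in D$. Write $y_v$ on the words $v2,v22,\ldots$, using one finite set for each transition of the automaton. Let $Y$ be the set of words used.

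Order $Y$ first by $v$ and then by the number of $2$s. This order is definable, and it is the order in which the transitions occur in $y$. Being a candidate is then a condition on the first and last elements of $Y$, on consecutive elements, and on the letters read. Hence it is definable from $x$.

We compare two candidates $y,y'$ at the first $v$ with $y_v\ne y'_v$, using length first and then the lexicographic order. The two sequences lie on the same chain, so this is definable. It well-orders the candidates in type at most $\omega^{|D|}$.

Fix a candidate $y$. For each $j\in Y$, define $S_j,R_j\subseteq Y$ as follows.
\begin{itemize}
\item If the transition at $j$ decrements a counter, then $S_j$ is the set of decrements and $R_j$ the set of increments of that counter at places $\le j$.
\item If it verifies that a counter is zero, then $S_j$ is the set of increments and $R_j$ the set of decrements of that counter at places $\le j$.
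\item Otherwise, $S_j=R_j=\emptyset$.
\end{itemize}
The inequalities $|S_j|\le|R_j|$ of the first kind say that no counter becomes negative. Given these, the inequalities of the second kind say that all zero tests are correct. Thus $y$ is an accepting run if and only if $|S_j|\le|R_j|$ for all $j\in Y$.

Define the ordinal
\[
\theta_y=\sum_{j\in Y}\omega^{|S_j|+|Y\setminus R_j|}.
\]
The sum is finite, so $\theta_y\ge\omega^{|Y|+1}$ exactly when one of its exponents exceeds $|Y|$. Therefore,
\begin{equation}\label{eq:absorb}
\omega^{|Y|}+\theta_y=\theta_y\quad\Longleftrightarrow\quad y\text{ is not an accepting run.}
\end{equation}

In both $B^0_x$ and $B^1_x$, the children of the root are the candidates for $x$. The children of a candidate $y$ are leaves. They have order type $\theta_y$ in $B^0_x$ and order type $\omega^{|Y|}+\theta_y$ in $B^1_x$. This gives (1). An isomorphism between the two trees must take each candidate to itself, since the candidates are well-ordered. By \eqref{eq:absorb}, there is an isomorphism exactly when no candidate is an accepting run. This gives (2).

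It remains to code the leaves. In $B^0_x$, the leaves under $y$ are the tuples $(y,j,f,g)$ with $j\in Y$, $f:S_j\to\N$, and $g:Y\setminus R_j\to\N$. We order them by $j$, then by $f$, and then by $g$. Two functions are compared at the first argument where they differ. This ordering has type $\theta_y$. In $B^1_x$, we precede these leaves by the pairs $(y,h)$ with $h:Y\to\N$, ordered in the same manner.

Code a function $f$ by the set $\{z3^{f(z)+1}:z\in\operatorname{dom}f\}$. The sets $S_j$ and $R_j$ are definable from $y$ and $j$, and we only compare values of functions at the same argument $z$. Hence the set of leaves and their order are definable. The ancestor relation is given by projection to $y$, with the root coded by a tag.
\end{proof}

\section{Rigid Pairs in the Hyperarithmetic Hierarchy}

This section contains the main construction. For $a\in2^\omega$ and $t\in\N$, let $a\rs t=\sum_{i<t}a(i)2^i$. We say that $a$ \emph{represents} the integer $d$ if
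\[
d\equiv a\rs t\pmod{2^t}\qquad\text{for every }t.
\]
A sequence represents at most one integer. A sequence that is eventually $0$ represents a natural number. Any sequence that represents $d$ is eventually constant: it ends in $0$s if $d\ge0$ and in $1$s if $d<0$.

We describe the idea before giving the details. The children of a root will have order type $\zeta$. Under each child we place the same well-ordered list of \emph{slots}, and each slot is filled by one member of a previously constructed pair of trees. The choice of member depends periodically on the child. If the two members are isomorphic, the slot places no restriction on translations. If they are not, the slot forces a congruence. We provide slots for every residue modulo every power of $2$, so the automaton does not need to know which residues are wanted. The pairs in the slots select them.

\begin{theorem}\label{thm:pairs}
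Let $\beta<\omega^\omega$, and let $(a_e)_{e\in\N}$ be a sequence in $2^\omega$ that is uniformly computable from $H_\beta$. There are ordered trees $T^0_e$ and $T^1_e$, uniformly definable from $\{0^e\}$, with the following properties.
\begin{enumerate}
\item Both trees are rigid, and all their sibling orderings are scattered.
\item The children of each root are indexed by $\Z$. We have $T^0_e\cong T^1_e$ if and only if $a_e$ represents an integer $d$. In that case, the isomorphism takes the child $n$ to the child $n+d$.
\item For some finite $c$ depending only on $\beta$, each $L(T^\varepsilon_e)$ has rank at most $\omega\cdot2+c\cdot(\beta+2)$.
\end{enumerate}
The defining formulas can be computed from $\beta$ and an index for the reduction computing $(a_e)$.
\end{theorem}

\begin{proof}
Fix $k$ with $\beta+1<\omega^k$. For $0<\gamma\le\beta+1$, choose ordinals $\gamma[t]<\gamma$, computably in $\gamma$ and $t$, as follows. If $\gamma=\delta+1$, then $\gamma[t]=\delta$ for all $t$. If $\gamma$ is a limit, then $\gamma[t]$ is increasing and cofinal in $\gamma$.

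There are sets $H_{\gamma,t}$, uniformly computable from $H_{\gamma[t]}$, that converge pointwise to $H_\gamma$. For successor $\gamma$, use the stage $t$ approximation to the jump. For limit $\gamma$, use $\{\langle\delta,i\rangle:\delta\le\gamma[t],\ i\in H_\delta\}$. Recall also that $H_\delta$ is uniformly computable from $H_\gamma$ when $\delta\le\gamma$.

\medskip
\noindent\emph{Positions.}
A \emph{position} is a sequence
\[
\pi=(e;\gamma_1,m_1,\ldots,\gamma_r,m_r),\qquad \beta+1=\gamma_0>\gamma_1>\cdots>\gamma_r,
\]
where $r\ge0$, $e\in\N$, and the $m_i$ are positive integers. Its \emph{clock} is $\gamma_r$. If the clock is $\gamma>0$, then the \emph{slots} of $\pi$ are the pairs $(\delta,m)$ with $\delta<\gamma$ and $m\ge1$. Each slot gives a longer position $\pi^\frown(\delta,m)$. We write $\ell(m)$ for the number $t$ with $2^t\le m<2^{t+1}$.

By recursion on $r$, we assign a sequence $a_\pi\in2^\omega$ to each position with clock $\gamma>0$, and an oracle program $q_\pi$ to each position with $r\ge1$. We maintain that $a_\pi\rs t$ is computable from $H_{\gamma[t]}$, uniformly in $\pi$ and $t$. For $\pi=(e)$, take $a_\pi=a_e$. This is allowed because $(\beta+1)[t]=\beta$.

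Suppose that $\pi$ has clock $\gamma>0$ and that $a_\pi$ has been defined. Call the slots
\begin{equation}\label{eq:active}
(\gamma[t],\ 2^t+a_\pi\rs t),\qquad t\in\N,
\end{equation}
the \emph{active} slots of $\pi$. Let $\sigma=\pi^\frown(\delta,m)$ for an arbitrary slot $(\delta,m)$, and let $t=\ell(m)$. The program $q_\sigma$ first checks whether $\delta=\gamma[t]$, and outputs $1$ if not. Otherwise, it uses its oracle as $H_{\gamma[t]}$ to compute $a_\pi\rs t$. It outputs $0$ if $m=2^t+a_\pi\rs t$, and outputs $1$ if not. Thus, with oracle $H_\delta$, the program $q_\sigma$ always halts, and it outputs $0$ exactly when the slot is active.

If $\delta>0$, define $a_\sigma(i)=1$ exactly when $i$ is even and $q_\sigma$, run with oracle $H_{\delta,i}$, does not output $1$ within $i$ steps. This bit is computable from $H_{\delta[i]}$, so the required uniformity is maintained. By the $s$-$m$-$n$ theorem, the map $\sigma\mapsto q_\sigma$ is computable.

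For large $i$, the run with oracle $H_{\delta,i}$ agrees with the run with oracle $H_\delta$ and halts within $i$ steps. Hence $a_\sigma$ is eventually $0$ if the slot is inactive, and it eventually alternates if the slot is active. For $\delta>0$, we conclude that
\begin{equation}\label{eq:limit}
a_\sigma\text{ represents an integer}\quad\Longleftrightarrow\quad(\delta,m)\text{ is inactive for }\pi.
\end{equation}

\medskip
\noindent\emph{Codes for positions.}
The \emph{address} of $\gamma=\omega^{k-1}c_{k-1}+\cdots+\omega c_1+c_0$ is the word
\[
w_\gamma=0^{c_{k-1}}1\cdots0^{c_1}10^{c_0}1,
\]
and the \emph{register} of $\gamma$ is the chain $w_\gamma0^*$. Distinct ordinals have disjoint registers. We have $\gamma<\gamma'$ exactly when $w_\gamma$ has a $1$ at the first place where the two addresses differ. So the addresses and their order are definable.

Code $\pi$ by the parameter $x(\pi)=(\{0^e\},C,M)$. Here $C=\{w_{\gamma_0},\ldots,w_{\gamma_r}\}$, and $M$ holds the binary digits of $m_{i+1}$ in the register of $\gamma_i$, for each $i<r$. This coding is computable and injective. Therefore,
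\[
W=\{x(\pi):\pi\text{ has clock }0\text{, and }q_\pi\text{ outputs }0\text{ with oracle }\emptyset\}
\]
is c.e. Let $B^0_x,B^1_x$ be the trees that Proposition \ref{prop:base} gives for $W$.

\medskip
\noindent\emph{The trees.}
We define $T^\varepsilon_\pi$ for $\varepsilon\in\{0,1\}$ by recursion on the clock. If the clock is $0$, let $T^\varepsilon_\pi=B^\varepsilon_{x(\pi)}$. Otherwise, the children of the root are the integers, in their usual order. The children of each integer $n$ are the slots $(\delta,m)$ of $\pi$, ordered by $\delta$ and then by $m$. The subtree rooted at the slot $(\delta,m)$ under $n$ is $T^{\varepsilon'}_{\pi^\frown(\delta,m)}$, where
\begin{equation}\label{eq:bit}
\varepsilon'=1\quad\Longleftrightarrow\quad n\equiv\varepsilon m\pmod{2^{\ell(m)}}.
\end{equation}
Clocks decrease along each branch, so these are ordered trees. Every sibling ordering is a well-ordering or a copy of $\zeta$. Let $T^\varepsilon_e$ be the tree for the position $(e)$.

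\begin{claim}\label{claim:shift}
For every position $\pi$, both $T^0_\pi$ and $T^1_\pi$ are rigid. If $\pi$ has positive clock, then they are isomorphic exactly when $a_\pi$ represents an integer $d$. In that case, the isomorphism translates the children of the root by $d$.
\end{claim}

\begin{proof}
We use induction on the clock. At clock $0$, rigidity is part of Proposition \ref{prop:base}. Suppose that the clock of $\pi$ is positive, and let $\sigma=\pi^\frown(\delta,m)$. The trees $T^0_\sigma$ and $T^1_\sigma$ are rigid, and they are nonisomorphic exactly when $(\delta,m)$ is active. For $\delta=0$, this follows from the choice of $W$ and Proposition \ref{prop:base}. For $\delta>0$, it follows from the induction hypothesis and \eqref{eq:limit}.

Let $\varepsilon,\tau\in\{0,1\}$, and consider an isomorphism $T^\varepsilon_\pi\to T^\tau_\pi$. On the children of the root it commutes with $s$ and $p$, so it is a translation $n\mapsto n+d$. The slots are well-ordered, so it takes each slot under $n$ to the same slot under $n+d$. The subtrees at the slots are rigid, so $d$ determines the isomorphism.

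A given $d$ comes from an isomorphism exactly when all these corresponding subtrees are isomorphic. This is automatic at inactive slots. By \eqref{eq:bit}, an active slot $(\delta,m)$ requires that, for every $n\in\Z$,
\[
n\equiv\varepsilon m\pmod{2^{\ell(m)}}\quad\Longleftrightarrow\quad n+d\equiv\tau m\pmod{2^{\ell(m)}}.
\]
This says that $d\equiv(\tau-\varepsilon)m\pmod{2^{\ell(m)}}$. By \eqref{eq:active}, the isomorphisms therefore correspond to the integers $d$ such that
\[
d\equiv(\tau-\varepsilon)(a_\pi\rs t)\pmod{2^t}\qquad\text{for every }t.
\]
If $\varepsilon=\tau$, the only solution is $d=0$, which proves rigidity. If $\varepsilon=0$ and $\tau=1$, the condition says that $a_\pi$ represents $d$.
\end{proof}

This proves (1) and (2). We turn to definability.

\begin{claim}
The trees $T^\varepsilon_e$ are uniformly definable from $\{0^e\}$.
\end{claim}

\begin{proof}
The path to a node passes through integers $n_0,\ldots,n_{r-1}$ and slots $(\gamma_1,m_1),\ldots,(\gamma_r,m_r)$, in alternation. It thereby reaches the root of a copy of $T^{\varepsilon_r}_\pi$, for some position $\pi$ and bit $\varepsilon_r$. It then does one of three things:
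\begin{enumerate}
\item[(a)] it stops;
\item[(b)] it takes one more step, to an integer $n_r$, where $\gamma_r>0$;
\item[(c)] it continues to a node of $B^{\varepsilon_r}_{x(\pi)}$ other than the root, where $\gamma_r=0$.
\end{enumerate}
Code the node by $x(\pi)$, a tag for its case, and further sets holding the sign and binary digits of each $n_i$ in the register of $\gamma_i$. In case (c), also include the code of the node of $B^{\varepsilon_r}_{x(\pi)}$.

We have $\varepsilon_0=\varepsilon$, and \eqref{eq:bit} determines $\varepsilon_{i+1}$ from $\varepsilon_i$, $n_i$, and $m_{i+1}$. The last two numbers lie in the same register. The congruence says that the lowest $\ell(m_{i+1})$ binary digits of $n_i-\varepsilon_im_{i+1}$ vanish, which a finite automaton can check. Consecutive elements of $C$ are definable as well. Hence $\{w_{\gamma_i}:\varepsilon_i=1\}$ is the unique subset of $C$ satisfying a definable condition, and so $\varepsilon_r$ is definable from the code. Together with Proposition \ref{prop:base}, this shows that the set of nodes is definable.

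An ancestor of type (a) or (b) is obtained by choosing $w_{\gamma_i}\in C$ and erasing all later data. That is, we erase the smaller clocks, the contents of their registers, the number $m_{i+1}$, and any node of the bottom tree. For type (a), we also erase $n_i$. An ancestor of type (c) has the same position and integers, and is an ancestor within the bottom tree. These operations are definable.

Finally, siblings of type (a) are compared by their last slots $(\gamma_r,m_r)$. The two ordinals are compared by their addresses, and the two numbers both lie in the register of the common clock $\gamma_{r-1}$. Siblings of type (b) are compared by two integers in the register of $\gamma_r$. Siblings of type (c) are compared as in Proposition \ref{prop:base}. Thus the sibling order is definable.
\end{proof}

The index for $W$ and all the formulas above were obtained effectively from the given data.

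It remains to prove (3), for which we apply Proposition \ref{prop:trees}(2). Let $c=k+4$. We show by induction that $L(T^\varepsilon_\pi)$ has rank at most $\omega\cdot2+c\cdot(\gamma+1)$ when $\pi$ has clock $\gamma$.

If $\gamma=0$, the tree has height at most $2$ and all its sibling orderings have finite rank. The subtrees at the children of the root give orderings of finite rank, so the whole ordering has rank below $\omega\cdot2$. If $\gamma>0$, the subtrees at the slots give orderings of rank at most $\omega\cdot2+c\cdot\gamma$. The slots have order type $\omega\cdot\gamma<\omega^{k+1}$. Passing to an integer node therefore adds at most $k+2$ to this bound, and passing to the root adds at most $2$ more. This completes the induction, and $\gamma=\beta+1$ gives (3).
\end{proof}

\section{Index Sets and the Complexity of Isomorphisms}

We finish by applying Theorem \ref{thm:pairs} to three choices of the sequences $a_e$. Throughout this section, Proposition \ref{prop:trees} and Lemma \ref{lem:automatic} convert our trees into scattered tree-automatic orderings with the same isomorphisms.

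\begin{proof}[Proof of Theorem \ref{thm:levels}]
Part (1) is Proposition \ref{prop:upper}, since a tree-automatic ordering is uniformly computable from its presentation.

For (2), let $\langle\beta,e\rangle$ be given with $\beta<\lambda$. Inputs not of this form are sent to a fixed negative instance. For each $i$, let $a_i=000\cdots$ if $i\in H_\beta$, and let $a_i=1010\cdots$ otherwise. By Theorem \ref{thm:pairs}, we can compute presentations of the rigid scattered orderings $L(T^0_e)$ and $L(T^1_e)$. They are isomorphic exactly when $e\in H_\beta$. This reduces $H_\lambda$ to $\Iso$.

For rigidity, exchange the two cases in the definition of $a_i$. Now $T^0_e\cong T^1_e$ exactly when $e\notin H_\beta$. Form a definable ordered tree $V_e$ whose root has children indexed by $\Z$. The subtree at $n$ is $T^0_e$ for $n<0$ and $T^1_e$ for $n\ge0$.

An automorphism of $V_e$ translates the children of the root. If the translation is trivial, then the automorphism is the identity, because the subtrees are rigid. A nontrivial translation matches some copy of $T^0_e$ with a copy of $T^1_e$. Conversely, if $T^0_e\cong T^1_e$, then translation by $1$ extends to an automorphism. Hence $L(V_e)$ is rigid exactly when $e\in H_\beta$. This reduces $H_\lambda$ to $\Rig$.

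All the orderings used have rank at most $\omega\cdot2+c\cdot(\beta+2)+2$ for some finite $c$. Since $\lambda$ is a limit ordinal and $\lambda\ge\omega^2$, we have $c\cdot\lambda=\lambda$ and $\omega\cdot2+\lambda=\lambda$. So this bound is below $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is decidable whether two tree automata present a linear ordering, as this is a first-order property. By Theorem \ref{thm:rank}, every ordering so presented has rank below $\omega^\omega$. Apply Theorem \ref{thm:levels} with $\lambda=\omega^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Given trees as in Theorem \ref{thm:pairs} and a set $X\subseteq\N$, let $U_X$ be the ordered tree whose root has children indexed by $\omega$. The subtree at $e$ is $T^1_e$ if $e\in X$ and $T^0_e$ otherwise. This tree is rigid. It is definable when $X$ is empty, a singleton, or all of $\N$. Since $\omega$ is rigid, $U_\emptyset\cong U_X$ if and only if $T^0_e\cong T^1_e$ for all $e\in X$.

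For (1), let $a_e=000\cdots$ if $e\in H_\beta$, and let $a_e=1010\cdots$ otherwise. Put $L=L(U_\emptyset)$. From $e$ we can compute a presentation of $L(U_{\{e\}})$, and this ordering is isomorphic to $L$ exactly when $e\in H_\beta$.

For (2), let $a_e=1000\cdots$ if $e\in H_\beta$, and let $a_e=0000\cdots$ otherwise. Every $a_e$ represents an integer, so $L(U_\emptyset)\cong L(U_\N)$. Let $f$ be the unique isomorphism. Given $e$, compute a point contributed by the child $0$ of the node $e$ in $U_\emptyset$. By Theorem \ref{thm:pairs}(2), its image under $f$ is contributed by the child $1$ of $e$ if $e\in H_\beta$, and by the child $0$ of $e$ otherwise. By Lemma \ref{lem:automatic}, we can read off which case holds. Thus $f$ computes $H_\beta$.

The final assertion follows from Theorem \ref{thm:rank} and Proposition \ref{prop:upper}.
\end{proof}

\end{document}
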